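\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\Cr}{\mathfrak S}
\newcommand{\proof}{\noindent\textbf{Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Metric Selfduality and Cross-Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the selfdual calculus of Ghoussoub and Moameni for $c$-monotone vector fields is governed by cross-curvature. On compact spaces with nonnegative cross-curvature, in a synthetic sense, maximal $c$-monotone maps are exactly the fields of selfdual Lagrangians. They derive from Hamiltonians that are antisymmetric, and not only sub-antisymmetric, and they can always be inverted by a global minimization. For closed Riemannian manifolds and for smooth twisted couplings, this curvature condition is necessary as well as sufficient. Even the weaker representation originally stated for all couplings fails on every closed manifold with a negative sectional curvature somewhere. We also obtain the sharp size of the set where a $c$-monotone map is multivalued, extend the symmetric transport duality to all Borel maps, and show that an optimal involution need not exist.
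\end{abstract}

\tableofcontents

\section{Introduction and main results}

A maximal monotone operator can be described by its graph, by a convex Lagrangian on phase space, or by a saddle function. Ghoussoub and Moameni \cite{GM} proposed to carry these descriptions over to manifolds, with the duality pairing replaced by a coupling $c:X\times Y\to\R$. For cyclically monotone maps, the analogous extension of Rockafellar's theorem needs no assumption on $c$, and the curvature of Ma, Trudinger and Wang \cite{MTW} is needed only for regularity. We show that for maps that are merely monotone, curvature is already needed for the representation, and we identify which curvature.

The linear results that serve as a model are the following.

\medskip
\noindent\textbf{Properties of maximal monotone maps on $\R^n$:}
\begin{enumerate}
\item \emph{Lagrangians} (see \cite{S,G}): they are exactly the vector fields of selfdual Lagrangians.
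\item \emph{Hamiltonians} (Krauss \cite{Kr}): they are partial subdifferentials, along the diagonal, of antisymmetric saddle functions.
\item \emph{Inversion} (see \cite{G}): under coercivity, $p\in Tx$ is solved by minimizing a nonnegative functional whose minimum is zero.
\item \emph{Singular set} (Zaj\'i\v cek \cite{Z}): they are single-valued outside countably many Lipschitz hypersurfaces.
\end{enumerate}

We now recall the nonlinear notions. For $u=(x,y)$ and $v=(x',y')$ in $X\times Y$, set
\[
C(u,v)=c(x,y')+c(x',y).
\]
A map $T:X\to2^Y$ is \emph{$c$-monotone} if $C(u,v)\le c(u)+c(v)$ for all $u,v$ in its graph. It is \emph{maximal} if it has no proper $c$-monotone extension. A function $L:X\times Y\to\R\cup\{+\infty\}$ is a \emph{selfdual Lagrangian} if it equals $L^C(u):=\sup_v\{C(u,v)-L(v)\}$. Its vector field and its Hamiltonian are
\[
\bar\partial L(x)=\{y;\ L(x,y)=c(x,y)\},\qquad H_L(x,z)=\sup_{y\in Y}\{c(z,y)-L(x,y)\}.
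\]
A function on $X$ is \emph{$c$-convex} if it has the form $\sup_y\{c(\cdot,y)-\psi(y)\}$. For $H:X\times X\to\R$, write
\[
\partial^c_2H(x,z)=\{y;\ c(a,y)-c(z,y)\le H(x,a)-H(x,z)\ \text{ for all } a\in X\}
\]
and $T_Hx=\partial^c_2H(x,x)$. When $X$ and $Y$ are compact and $c$ is continuous, a \emph{sub-antisymmetric Hamiltonian} is a continuous $H:X\times X\to\R$ that is $c$-convex in the second variable and satisfies $H(x,x)=0$ and $H(x,z)+H(z,x)\le0$. It is \emph{antisymmetric} if the last inequality is always an equality.

The representation theorem \cite[Theorem 1.1]{GM} asserts that, for every coupling, the following are equivalent:
\begin{enumerate}
\item[(a)] $T$ is maximal $c$-monotone;
\item[(b)] $T=\bar\partial L$ for some selfdual Lagrangian $L$;
\item[(c)] $T=T_H$ for some sub-antisymmetric Hamiltonian $H$.
\end{enumerate}
We take $H$ real-valued, as in \cite[Section 4]{GM}. We have added its continuity, without which $H(x,z)=(z-x)\,{\rm sign}\,x$ would contradict (c)$\Rightarrow$(a) for $c(x,y)=xy$ on $[-1,1]^2$.

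The implication (a)$\Rightarrow$(b) of \cite{GM} holds for every coupling, but its converse does not. Take $X=Y=\{0,1\}$ and $c(x,y)=xy$. Then $L(x,y)=(x+y)/2$ is selfdual, and the graph of $\bar\partial L$ is $\{(0,0),(1,1)\}$, to which one can add $(1,0)$. Some hypothesis on $c$ is therefore unavoidable.

Following L\'eger, Todeschi and Vialard \cite{LTV}, we consider two synthetic forms of nonnegative cross-curvature.
\begin{itemize}
\item[$(N_Y)$] For all $x\in X$, $y_0,y_1\in Y$ and $t\in(0,1)$, there is $y_t\in Y$ such that, on $X$,
\[
c(\cdot,y_t)-c(x,y_t)\le(1-t)[c(\cdot,y_0)-c(x,y_0)]+t[c(\cdot,y_1)-c(x,y_1)].
\]
\item[$(N_X)$] For all $y\in Y$, $x_0,x_1\in X$ and $t\in(0,1)$, there is $x_t\in X$ such that, on $Y$,
\[
c(x_t,\cdot)-c(x_t,y)\le(1-t)[c(x_0,\cdot)-c(x_0,y)]+t[c(x_1,\cdot)-c(x_1,y)].
\]
\end{itemize}
Say that $c$ is \emph{cross-convex} if both hold and $x_t$ can be chosen so that $x_t\to x_0$ as $t\to0$. Examples include bilinear couplings of compact convex sets, and $c=-d^2/2$ on flat tori, round spheres, $\mathbb{CP}^n$ and their products (see \cite{KM} and Lemma \ref{known}). In Section 3 we prove that such couplings support the first three linear properties in full.

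\begin{theorem}\label{rep}
Let $X,Y$ be compact Hausdorff spaces and let $c$ be continuous and cross-convex.
\begin{enumerate}
\item The map $L\mapsto H_L$ is a bijection from the selfdual Lagrangians onto the antisymmetric Hamiltonians, and $\bar\partial L=T_{H_L}$.
\item Assertions {\rm(a), (b), (c)} are equivalent, and $H$ in {\rm(c)} can be taken antisymmetric.
\item For every selfdual $L$ and every $p\in Y$,
\[
\min_{x\in X}\{L(x,p)-c(x,p)\}=0,
\]
and the minimizers are the solutions of $p\in\bar\partial L(x)$. Every maximal $c$-monotone map is everywhere defined and onto.
\end{enumerate}
\end{theorem}

The variational principle \cite[Theorem 1.6]{GM} requires an arc-wise convexity condition on $H_L$ and $p$. Here nothing is asked of $L$ or $p$. Parts 1 and 3 use only $(N_X)$ and $(N_Y)$, so they also hold on the Wasserstein spaces over the manifolds just listed, which inherit these conditions by \cite{LTV}.

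Our main result is that the hypothesis is exact in the two standard smooth settings. Call $c$ \emph{regular}, of dimension $n$, if it is of one of the following types.
\begin{itemize}
\item[(I)] $X=Y$ is a closed connected smooth Riemannian $n$-manifold and $c=-d^2/2$. Then $P(x)\subset T_xX\simeq T_x^*X$ denotes the closed injectivity domain $\{p;\ d(x,\exp_xp)=|p|\}$, and $y_x=\exp_x$.
\item[(II)] $X,Y$ are closures of bounded open subsets of $\R^n$, $c$ is $C^4$ near $X\times Y$, and $\det D^2_{xy}c\ne0$. The maps $D_1c(x,\cdot)$ on $Y$ and $D_2c(\cdot,y)$ on $X$ are injective with convex ranges. Then $P(x)=D_1c(x,Y)$, and $y_x:P(x)\to Y$ is the inverse of $D_1c(x,\cdot)$.
\end{itemize}
For $x$ interior to $X$ and $p$ interior to $P(x)$, put, in a chart,
\[
A_x(p)[\xi]=\langle D^2_{xx}c(x,y_x(p))\xi,\xi\rangle,\qquad
\Cr_{x,p}(\xi,\eta)=\frac{d^2}{ds^2}\Big|_{s=0}A_x(p+s\eta)[\xi].
\]
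Up to a positive constant, $\Cr$ is the \emph{cross-curvature} of Kim and McCann \cite{KM}, and it does not depend on the chart. The \emph{MTW condition} asks that $\Cr(\xi,\eta)\geq0$ only when $\langle\eta,\xi\rangle=0$. The next two theorems are proved in Section 4.

\begin{theorem}\label{char}
For a regular coupling, the following are equivalent:
\begin{enumerate}
\item Every $P(x)$ is convex and $\Cr\ge0$.
\item $c$ is cross-convex.
\item All the conclusions of Theorem \ref{rep} hold.
\item The Hamiltonian $H_L$ of every selfdual Lagrangian satisfies $H_L(x,z)=-H_L(z,x)$.
\end{enumerate}
\end{theorem}

In type (II), the convexity of $P(x)$ is part of the definition. In type (I), it follows from $\Cr\ge0$ by the recent solution of Villani's conjecture \cite{O}, which our proofs do not use. The closest earlier characterization that we know is due to Figalli, Kim and McCann \cite{FKM}, and was extended in \cite{LTV}: nonnegative cross-curvature amounts to the convexity of the set of $c$-convex functions.

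Curvature is needed even if one only wants the sub-antisymmetric statement of \cite{GM}.

\begin{theorem}\label{weak}
Let $c$ be regular with $n\ge2$. Suppose that {\rm(a), (b), (c)} are equivalent, or only that $\bar\partial L(x)\neq\emptyset$ for all selfdual $L$ and all $x$. Then every $P(x)$ is convex and the MTW condition holds. In particular:
\begin{enumerate}
\item The equivalence fails on every closed manifold having a tangent plane of negative sectional curvature.
\item On a Riemannian product of two closed manifolds of positive dimension, it holds if and only if $c$ is cross-convex.
\end{enumerate}
\end{theorem}

This parallels the necessary conditions for continuity of optimal maps found by Loeper \cite{L} and by Figalli, Rifford and Villani \cite{FRV}. We do not determine the exact range of this weaker equivalence among couplings that satisfy MTW without being cross-convex. Example \ref{logex} shows that MTW alone is not enough.

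In Section 5 we turn to single-valuedness, which needs no curvature. In \cite[Theorem 1.2]{GM}, a measurable $c$-monotone map is shown to be single-valued almost everywhere, under a twist condition and an integrability condition. Related results are due to Champion and De Pascale \cite{CD} for transport plans, and to Guti\'errez and Montanari \cite{GuM} for homogeneous costs. We drop measurability and integrability and reach the sharp dimension.

\begin{theorem}\label{single}
Let $X$ be a second countable $C^1$ manifold of dimension $n$, $Y$ a set, $c$ any coupling, and $T$ a $c$-monotone map. For $1\le k\le n$, let $\Sigma_k$ be the set of $x$ at which the functions $c(\cdot,y)$, $y\in Tx$, have among them $k+1$ affinely independent Fr\'echet subgradients. Then $\Sigma_k$ is covered by countably many Lipschitz graphs of dimension $n-k$.

In particular, $Tx$ has at most one element outside countably many Lipschitz hypersurfaces if $c$ is of type {\rm(I)}, or if $c$ is differentiable in $x$ with $D_1c(x,\cdot)$ injective.
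\end{theorem}

In Section 6 we revisit the symmetric transport duality \cite[Theorem 1.5]{GM}. There, $\mu$ is non-atomic and $(x,z)\mapsto c(x,Tz)$ is upper semi-continuous, and an involution is obtained if the optimal plan lies on a graph. The first two hypotheses are not needed for the duality, whereas the last one cannot be removed. Let $\Gamma_{sym}$ be the set of symmetric probability measures on $X\times X$ with marginals $\mu$.

\begin{theorem}\label{transport}
Let $X,Y$ be Polish spaces, $c$ a bounded Borel coupling, $\mu$ a Borel probability on $X$, and $T:X\to Y$ a Borel map.
\begin{enumerate}
\item We have
\[
\sup_{\pi\in\Gamma_{sym}}\int c(x,Tz)\,d\pi=\min_L\int L(x,Tx)\,d\mu,
\]
where $L$ ranges over the selfdual Lagrangians for which the integrand is $\mu$-measurable.
\item The supremum is attained if $c$, or $(x,z)\mapsto c(x,Tz)$, is upper semi-continuous. For optimal $\pi$ and $L$, we have $Tx\in\partial_2^cH_L(x,z)$ for $\pi$-a.e.\ $(x,z)$.
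\item For $c(x,y)=xy$ on $[-1,1]\times[-2,2]$ and $\mu$ uniform, there is a continuous piecewise affine $T$ with nonzero slopes whose optimal plan is unique and is not carried by a graph.
\end{enumerate}
\end{theorem}

The map in Part 3 is also a counterexample to the selfdual polar factorization as stated in \cite[Theorem 1.1]{GM13}.

\section{Selfdual Lagrangians and their Hamiltonians}

Call a family $(u_i,\ell_i)$ in $(X\times Y)\times\R$ \emph{admissible} if $\ell_i+\ell_j\ge C(u_i,u_j)$ for all $i,j$, including $i=j$. The next lemma is a form of \cite[Lemma 2.1]{GM}. The argument goes back to Svaiter \cite{S}, and to Isbell's construction of injective hulls \cite{I}.

\begin{lemma}\label{zorn}
For every coupling and every nonempty admissible family, there is a selfdual Lagrangian $L$ with $L(u_i)\le\ell_i$ for all $i$.
\end{lemma}

\proof Consider the functions $L:X\times Y\to\R\cup\{+\infty\}$ such that $L(u)+L(v)\ge C(u,v)$ everywhere and $L(u_i)\le\ell_i$. One of them is $u\mapsto\inf\{\ell_i;\ u_i=u\}$. They all dominate $c$, so the infimum of a chain is again such a function. Zorn's lemma gives a minimal one, $L$, and $L^C\le L$.

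Suppose $L^C(u)<L(u)$. Since $L^C(u)\ge2c(u)-L(u)$, we also have $c(u)<L(u)$. Lowering the single value $L(u)$ to $\max\{L^C(u),c(u)\}$ preserves all the constraints, which contradicts minimality. \qed

\begin{lemma}\label{basic}
Let $L$ be a selfdual Lagrangian.
\begin{enumerate}
\item $L\ge c$, and $\bar\partial L$ is $c$-monotone. Moreover, {\rm(a)} implies {\rm(b)} for every coupling.
\item $H_L$ is $c$-convex in the second variable, $H_L(x,z)+H_L(z,x)\le0$, and
\begin{equation}\label{recover}
L(x,y)=\sup_z\{c(z,y)+H_L(z,x)\}.
\end{equation}
\item Let $X,Y$ be compact and $c$ continuous. Then $L$ and $H_L$ are finite and continuous, and $\bar\partial L(x)\ne\emptyset$ if and only if $H_L(x,x)=0$. For every sub-antisymmetric Hamiltonian $H$, even one that is discontinuous in the first variable, $T_H$ is $c$-monotone with nonempty values.
\end{enumerate}
\end{lemma}

\proof The inequality $L(u)+L(v)\ge C(u,v)$ gives the first sentence of Part 1 and the inequality in Part 2. If $T$ is $c$-monotone, the pairs $(u,c(u))$ with $u$ in its graph form an admissible family. Lemma \ref{zorn} then gives $L$ with $T\subset\bar\partial L$, and equality holds if $T$ is maximal. The $c$-convexity of $H_L$ holds by definition, and (\ref{recover}) is the identity $L=L^C$ with the supremum taken in two steps.

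In Part 3, $L\ge c$ and $L=L^C$ show that $L$ is bounded. It is continuous as a supremum of an equicontinuous family. Hence $H_L$ is continuous and $H_L(x,x)=-\min_y\{L(x,y)-c(x,y)\}$. If $y\in T_Hx$ and $y'\in T_Hz$, then
\[
c(z,y)-c(x,y)+c(x,y')-c(z,y')\le H(x,z)+H(z,x)\le0.
\]
Finally, a real-valued $c$-convex function $\varphi$ equals $\max_y\{c(\cdot,y)-\varphi^c(y)\}$, where $\varphi^c(y)=\max_a\{c(a,y)-\varphi(a)\}$ is continuous. For $\varphi=H(x,\cdot)$, a maximizer at the point $x$ belongs to $T_Hx$. \qed

\section{A selfdual representation for cross-convex couplings}

Throughout this section, $X$ and $Y$ are compact and $c$ is continuous. We prove Theorem \ref{rep} in two steps. The first uses a symmetric matrix game, in the spirit of the extension theorem of Debrunner and Flor \cite{DF}.

\begin{proposition}\label{anti}
If $(N_Y)$ holds, then $H_L(x,z)=-H_L(z,x)$ for every selfdual $L$ and all $x,z\in X$.
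\end{proposition}

\proof Fix $x,z$. For $w=(a,b,a',b')\in(X\times Y)^2$, define on $Y\times Y$
\begin{align*}
\Phi_w(y,y')={}&c(a,y)-c(z,y)+c(x,b)-L(a,b)\\
&+c(a',y')-c(x,y')+c(z,b')-L(a',b').
\end{align*}
By selfduality,
\[
\sup_w\Phi_w(y,y')=L(x,y)-c(z,y)+L(z,y')-c(x,y').
\]
The minimum of the right side is $-H_L(x,z)-H_L(z,x)\ge0$. It therefore suffices to show that the closed sets $\{\Phi_w\le0\}$ have a common point. By compactness, we may consider only finitely many $w_i=(u_i,u_i')$, with $u_i=(a_i,b_i)$ and $u_i'=(a_i',b_i')$.

Put $m_{ij}=\Phi_{w_i}(b_j',b_j)$. The terms containing $x$ or $z$ cancel in $m_{ij}+m_{ji}$, and
\[
m_{ij}+m_{ji}=[C(u_i,u_j')-L(u_i)-L(u_j')]+[C(u_j,u_i')-L(u_j)-L(u_i')]\le0.
\]
Thus $\sum_{i,j}\nu_im_{ij}\nu_j\le0$ for every probability vector $\nu$. By von Neumann's minimax theorem, there is a probability vector $\lambda$ with $\sum_jm_{ij}\lambda_j\le0$ for every $i$.

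By induction, $(N_Y)$ extends to finite convex combinations. We apply it once with base point $z$ and once with base point $x$, and obtain $y,y'\in Y$ such that
\begin{align*}
c(\cdot,y)-c(z,y)&\le\sum_j\lambda_j[c(\cdot,b_j')-c(z,b_j')],\\
c(\cdot,y')-c(x,y')&\le\sum_j\lambda_j[c(\cdot,b_j)-c(x,b_j)].
\end{align*}
Then $\Phi_{w_i}(y,y')\le\sum_jm_{ij}\lambda_j\le0$ for every $i$. \qed

The second step adapts Minty's classical device of testing along a segment.

\begin{proposition}\label{maximal}
If $c$ is cross-convex and $H$ is a sub-antisymmetric Hamiltonian, then $T_H$ is maximal $c$-monotone.
\end{proposition}

\proof Suppose that adding $(x_0,y)$ to the graph of $T_H$ preserves $c$-monotonicity. Fix $x_1\in X$, and let $x_t\to x_0$ be given by $(N_X)$ with base point $y$. By Lemma \ref{basic} we can choose $y_t\in T_Hx_t$. Set
\[
D(a)=c(a,y_t)-c(a,y)-c(x_0,y_t)+c(x_0,y).
\]
Monotonicity gives $D(x_t)\ge0$, and $(N_X)$ gives $D(x_t)\le tD(x_1)$. Hence $D(x_1)\ge D(x_t)$, and so
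\[
c(x_1,y)-c(x_t,y)\le c(x_1,y_t)-c(x_t,y_t)\le H(x_t,x_1).
\]
Letting $t\to0$ yields $c(x_1,y)-c(x_0,y)\le H(x_0,x_1)$. As $x_1$ is arbitrary, $y\in T_Hx_0$. \qed

\noindent\textbf{Proof of Theorem \ref{rep}.} By Lemma \ref{basic} and Proposition \ref{anti}, $H_L$ is an antisymmetric Hamiltonian. Formula (\ref{recover}) becomes
\[
L(x,y)=\sup_z\{c(z,y)-H_L(x,z)\}.
\]
So $H_L$ determines $L$. Moreover, $L(x,y)\le c(x,y)$ exactly when $y\in T_{H_L}x$, which means that $\bar\partial L=T_{H_L}$.

Conversely, let $H$ be an antisymmetric Hamiltonian and put $L(x,y)=\sup_z\{c(z,y)-H(x,z)\}$. The $c$-convexity of $H(x,\cdot)$ gives $H_L=H$. Therefore
\[
L^C(x,y)=\sup_z\{c(z,y)+H(z,x)\}=L(x,y).
\]
This proves Part 1.

For Part 2, (a)$\Rightarrow$(b) is in Lemma \ref{basic}, (b)$\Rightarrow$(c) with antisymmetric $H$ follows from Part 1, and (c)$\Rightarrow$(a) is Proposition \ref{maximal}.

For Part 3, $H_L(x,x)=0$ shows that $\bar\partial L$ is everywhere defined. Exchanging the roles of $X$ and $Y$ preserves selfduality and turns $(N_X)$ into $(N_Y)$. Hence, for every $p$, there is $x$ with $L(x,p)=c(x,p)$. The last assertion now follows from (a)$\Rightarrow$(b). \qed

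Even without smoothness, $(N_Y)$ is the exact condition for these conclusions to survive the addition of one linear variable. This is a synthetic analogue of the product theorem of \cite{KM}.

\begin{proposition}\label{cyl}
Let $R\geq4\max|c|$, and couple $X\times[-1,1]$ with $Y\times[-R,R]$ by
\[
\hat c((x,s),(y,\tau))=c(x,y)+s\tau.
\]
Every maximal $\hat c$-monotone map is everywhere defined if and only if $c$ satisfies $(N_Y)$.
\end{proposition}

\proof If $c$ satisfies $(N_Y)$, so does $\hat c$, and Proposition \ref{anti} and Lemma \ref{basic} apply.

Conversely, fix $x,y_0,y_1,t$. Put $t_j=j-t$ for $j=0,1$, and define functions $\alpha,\beta$ on $X$ by
\[
c(a,y_j)-c(x,y_j)=\beta(a)+t_j\alpha(a).
\]
Then $|\alpha|\le R$, and $\beta$ is the right side of $(N_Y)$. We have
\[
\hat c\big((a,-t_j),(y_l,\alpha(a'))\big)=c(x,y_l)+\beta(a)+t_l\alpha(a)-t_j\alpha(a').
\]
It follows that the points $((a,-t_j),(y_j,\alpha(a)))$, for $a\in X$ and $j=0,1$, satisfy the $\hat c$-monotonicity inequality with equality. A maximal extension of this set contains some point $((x,0),(y,\tau))$. Monotonicity then reads
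\[
c(a,y)-c(x,y)-t_j\tau\le\beta(a)\qquad(a\in X,\ j=0,1).
\]
Averaging over $j$ with weights $1-t$ and $t$ eliminates $\tau$ and gives $(N_Y)$. \qed

\section{Recovering curvature from selfduality}

In this section $c$ is regular, and we work in a chart around an interior point $x$. We use the following standard facts (for type (I), see \cite[Chapters 10 and 12]{V}).

The set $P(x)$ is compact and is the closure of its interior, and $y_x:P(x)\to Y$ is continuous and onto. The pairs $(x,p)$ with $x$ and $p$ interior form an open set. The map $(x,p)\mapsto(x,y_x(p))$ takes it diffeomorphically onto an open set on which $c$ is $C^4$, with inverse $(x,y)\mapsto(x,D_1c(x,y))$.

For a covector $\bar p$, write
\[
G^\e_{x,\bar p}(\xi,y)=c(x+\e\xi,y)-c(x,y)-\e\langle\bar p,\xi\rangle.
\]
The functions $c(\cdot,y)$ are semiconvex uniformly in $y$. So there is $\Lambda$ such that, for small $\e\xi$ and all $p\in P(x)$,
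\begin{equation}\label{lower}
G^\e_{x,\bar p}(\xi,y_x(p))\ge\e\langle p-\bar p,\xi\rangle-\Lambda\e^2|\xi|^2.
\end{equation}
Locally uniformly for $p$ in the interior of $P(x)$, Taylor's formula gives
\begin{equation}\label{taylor}
G^\e_{x,\bar p}(\xi,y_x(p))=\e\langle p-\bar p,\xi\rangle+\tfrac12\e^2A_x(p)[\xi]+o(\e^2).
\end{equation}

The passage from curvature to cross-convexity is essentially known.

\begin{lemma}\label{known}
If every $P(x)$ is convex and $\Cr\ge0$, then $c$ is cross-convex.
\end{lemma}

\proof In type (II), $(N_Y)$ holds along $y_t=y_x((1-t)p_0+tp_1)$, where $y_j=y_x(p_j)$, and $(N_X)$ holds along the analogous continuous paths in $X$. This is the theorem of Kim and McCann \cite[Theorem 2.10 and Corollary 2.11]{KM}; see also \cite[Theorem 2.4]{LTV}.

In type (I), it is shown in \cite{LTV} that a compact manifold with convex injectivity domains and $\Cr\ge0$ satisfies $(N_Y)$. Suppose $y_j=y_x(p_j)$ with $p_0,p_1$ interior, and write $y_t=y_x(q)$ with $q\in P(x)$. Evaluate $(N_Y)$ at $x+\e\xi$ and use (\ref{lower}) and (\ref{taylor}). This gives $\langle q,\xi\rangle\le\langle(1-t)p_0+tp_1,\xi\rangle$ for all $\xi$, so $q=(1-t)p_0+tp_1$. By continuity, $(N_Y)$ holds along the path $y_x((1-t)p_0+tp_1)$ for all $p_0,p_1\in P(x)$. Since $c$ is symmetric, it is cross-convex. \qed

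For the converse we prescribe a Lagrangian at finitely many points, and use the next lemma to locate its contact points.

\begin{lemma}\label{pin}
Let $\Xi$ be a finite set of vectors that spans $\R^n$, with $\Xi=-\Xi$. Suppose that $y_\e\in Y$ and a constant $M$ satisfy $G^\e_{x,\bar p}(\xi,y_\e)\le M\e^2$ for all $\xi\in\Xi$ and all small $\e>0$. Then $\bar p\in P(x)$. If $\bar p$ is interior, then for every $\xi$,
\[
\lim_{\e\to0}\e^{-2}\big[G^\e_{x,\bar p}(\xi,y_\e)+G^\e_{x,\bar p}(-\xi,y_\e)\big]=A_x(\bar p)[\xi].
\]
\end{lemma}

\proof Write $y_\e=y_x(q_\e)$ with $q_\e\in P(x)$. By (\ref{lower}), $|\langle q_\e-\bar p,\xi\rangle|=O(\e)$ for $\xi\in\Xi$, so $q_\e\to\bar p$. The first claim follows because $P(x)$ is closed, and the second follows from (\ref{taylor}). \qed

\noindent\textbf{Proof of Theorem \ref{weak}.} If (a), (b), (c) are equivalent, then $\bar\partial L$ is maximal and is contained in some $T_H$. By Lemma \ref{basic}, it equals $T_H$ and has nonempty values. Note that this does not use the continuity we added to (c). We may therefore assume that $\bar\partial L(x)\ne\emptyset$ for all $L$ and $x$.

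Fix an interior point $x$, two distinct interior points $p_\pm=\bar p\pm\eta$ of $P(x)$, and $\xi_0\ne0$ with $\langle\eta,\xi_0\rangle=0$. Let $\Pi$ be the plane spanned by $\xi_0$ and $\eta$. Let $J$ be the skew-symmetric matrix that vanishes on $\Pi^\perp$ and satisfies $J\eta=\xi_0$. Choose $\delta>0$ so that the four points $\bar p\pm\eta\pm\delta\xi_0$ are interior to $P(x)$. Consider the finite family $(\xi_i,p_i)$ consisting of
\begin{itemize}
\item the two pairs $(\xi_\pm,p_\pm)$, where $\xi_\pm=\pm\xi_0$;
\item the pairs $(J(q-\bar p)+\nu,\,q)$, where $q$ is one of those four points, and $\nu$ is $0$ or plus or minus a vector of a fixed basis of $\Pi^\perp$.
\end{itemize}
The $\xi_i$ form a symmetric spanning set. Since $p_i-\bar p\in\Pi$ and $\xi_i-J(p_i-\bar p)\in\Pi^\perp$, we have
\begin{equation}\label{skew}
\langle p_j-\bar p,\xi_i\rangle+\langle p_i-\bar p,\xi_j\rangle=0\quad\text{for all }i,j.
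\end{equation}

Given $\theta>0$, put $\kappa_\pm=\frac12A_x(p_\pm)[\xi_0]+\theta$. The inequality
\begin{equation}\label{kappa}
\kappa_i+\kappa_j>\tfrac12A_x(p_j)[\xi_i]+\tfrac12A_x(p_i)[\xi_j]
\end{equation}
holds for $i,j\in\{+,-\}$. Choose the remaining $\kappa_i$ so large that it holds for all $i,j$. Set
\[
y_i=y_x(p_i),\qquad u_i=(x+\e\xi_i,y_i),\qquad\ell_i=c(x,y_i)+\e\langle\bar p,\xi_i\rangle+\e^2\kappa_i.
\]
Then
\[
C(u_i,u_j)-\ell_i-\ell_j=G^\e_{x,\bar p}(\xi_i,y_j)+G^\e_{x,\bar p}(\xi_j,y_i)-\e^2(\kappa_i+\kappa_j).
\]
For small $\e$ this is negative, by (\ref{taylor}), (\ref{skew}) and (\ref{kappa}). Lemma \ref{zorn} provides a selfdual $L_\e$ with $L_\e(u_i)\le\ell_i$. Take $y_\e\in\bar\partial L_\e(x)$. The inequality $C((x,y_\e),u_i)\le c(x,y_\e)+\ell_i$ says that
\[
G^\e_{x,\bar p}(\xi_i,y_\e)\le\e^2\kappa_i\quad\text{for all }i.
\]

By Lemma \ref{pin}, $\bar p\in P(x)$. Thus midpoints of interior points lie in $P(x)$. Since $P(x)$ is the closure of its interior, it is convex, and then $\bar p$ is interior. The second part of Lemma \ref{pin} gives $A_x(\bar p)[\xi_0]\le\kappa_++\kappa_-$. Letting $\theta\to0$,
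\[
2A_x(\bar p)[\xi_0]\le A_x(\bar p+\eta)[\xi_0]+A_x(\bar p-\eta)[\xi_0].
\]
As this holds whenever $\langle\eta,\xi_0\rangle=0$, the MTW condition follows.

In type (I), $\Cr_{x,0}$ on orthonormal pairs is a positive multiple of the sectional curvature \cite{L}, which gives Part 1. A Riemannian product satisfies MTW only if both factors have $\Cr\ge0$, and then the product has $\Cr\ge0$ as well \cite[Theorem 1.2]{KM}. Part 2 now follows from Lemma \ref{known} and Theorem \ref{rep}. \qed

The identity (\ref{skew}) restricts that argument to orthogonal directions. Antisymmetry of $H_L$ involves two base points, and we shall cancel the first-order terms at one against those at the other. This gives access to all directions.

\medskip
\noindent\textbf{Proof of Theorem \ref{char}.} The implication 1$\Rightarrow$2 is Lemma \ref{known}, 2$\Rightarrow$3 is Theorem \ref{rep}, and 3$\Rightarrow$4 is immediate.

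Assume 4. Then $H_L(x,x)=0$ for all $L$ and $x$, so the sets $P(x)$ are convex by Lemma \ref{basic} and Theorem \ref{weak}. (For $n=1$ they are intervals.) It remains to prove that $\Cr_{x,\bar p}(\xi_0,\eta)\ge0$ at interior points. By homogeneity and continuity, we may assume $\langle\eta,\xi_0\rangle=1$.

\emph{Step 1: a second base point.} For small $s>0$, set
\[
\bar y=y_x(\bar p),\quad z=x+s\xi_0,\quad\bar w=y_x(\bar p+s\eta),\quad\bar q=D_1c(z,\bar w).
\]
Then $\bar q$ is interior to $P(z)$, $\bar w=y_z(\bar q)$, and $(z,\bar q)\to(x,\bar p)$ as $s\to0$. By (\ref{taylor}),
\[
c(z,\bar w)-c(x,\bar w)-c(z,\bar y)+c(x,\bar y)=s^2+o(s^2)>0.
\]
Fix such an $s$, and choose $K\in\R$ with
\begin{equation}\label{K}
c(x,\bar w)-c(z,\bar w)<K<c(x,\bar y)-c(z,\bar y).
\end{equation}

\emph{Step 2: an admissible family.} Let $\Xi$ be a finite symmetric spanning set containing $\xi_0$. For small $r>0$ and $\xi\in\Xi$, define
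\[
p_\xi=\bar p+r\langle\eta,\xi\rangle\eta,\quad y_\xi=y_x(p_\xi),\qquad
q_\xi=\bar q-r\langle\eta,\xi\rangle\eta,\quad w_\xi=y_z(q_\xi).
\]
These choices ensure that
\begin{equation}\label{cancel}
\langle q_\zeta-\bar q,\xi\rangle+\langle p_\xi-\bar p,\zeta\rangle=0\quad\text{for all }\xi,\zeta\in\Xi.
\end{equation}
Given $\theta>0$, put
\[
\alpha_{\pm\xi_0}=\tfrac12A_x(\bar p\pm r\eta)[\xi_0]+\theta,\qquad
\beta_{\pm\xi_0}=\tfrac12A_z(\bar q\mp r\eta)[\xi_0]+\theta.
\]
The inequality
\begin{equation}\label{ab}
\alpha_\xi+\beta_\zeta>\tfrac12A_z(q_\zeta)[\xi]+\tfrac12A_x(p_\xi)[\zeta]
\end{equation}
holds for $\xi,\zeta\in\{\pm\xi_0\}$. Choose the other $\alpha_\xi,\beta_\zeta$ so large that it holds on all of $\Xi\times\Xi$. Consider the points and values
\begin{align*}
v_\xi&=(z+\e\xi,y_\xi),&\ell_\xi&=c(x,y_\xi)-K+\e\langle\bar q,\xi\rangle+\e^2\alpha_\xi,\\
u_\zeta&=(x+\e\zeta,w_\zeta),&m_\zeta&=c(z,w_\zeta)+K+\e\langle\bar p,\zeta\rangle+\e^2\beta_\zeta.
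\end{align*}

When $r=\e=0$, (\ref{K}) says that $\ell_\xi+\ell_\zeta>C(v_\xi,v_\zeta)$ and $m_\xi+m_\zeta>C(u_\xi,u_\zeta)$. These inequalities persist if we first fix $r$ small and then take $\e$ small. For the mixed pairs,
\[
C(v_\xi,u_\zeta)-\ell_\xi-m_\zeta=G^\e_{z,\bar q}(\xi,w_\zeta)+G^\e_{x,\bar p}(\zeta,y_\xi)-\e^2(\alpha_\xi+\beta_\zeta).
\]
For small $\e$ this is negative, by (\ref{taylor}), (\ref{cancel}) and (\ref{ab}). So the whole family is admissible, and there is a selfdual $L=L_\e$ with $L(v_\xi)\le\ell_\xi$ and $L(u_\zeta)\le m_\zeta$.

\emph{Step 3: use of antisymmetry.} Since $H_L(x,z)+H_L(z,x)=0$, there are $w_\e,y_\e\in Y$ with
\[
L(x,w_\e)+L(z,y_\e)=c(z,w_\e)+c(x,y_\e).
\]
On the other hand,
\begin{align*}
L(x,w_\e)&\ge C((x,w_\e),v_\xi)-\ell_\xi=c(z,w_\e)+K+G^\e_{z,\bar q}(\xi,w_\e)-\e^2\alpha_\xi,\\
L(z,y_\e)&\ge C((z,y_\e),u_\zeta)-m_\zeta=c(x,y_\e)-K+G^\e_{x,\bar p}(\zeta,y_\e)-\e^2\beta_\zeta.
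\end{align*}
Adding these, we obtain
\begin{equation}\label{both}
G^\e_{z,\bar q}(\xi,w_\e)+G^\e_{x,\bar p}(\zeta,y_\e)\le\e^2(\alpha_\xi+\beta_\zeta)\quad\text{for all }\xi,\zeta\in\Xi.
\end{equation}

By (\ref{lower}) and the symmetry of $\Xi$, the maximum over $\Xi$ of each term on the left is at least $-O(\e^2)$. Hence each is also at most $O(\e^2)$, and Lemma \ref{pin} applies at both base points. Add (\ref{both}) for $\xi=\zeta=\xi_0$ and for $\xi=\zeta=-\xi_0$, divide by $\e^2$, and let $\e\to0$ and then $\theta\to0$. This gives
\[
A_x(\bar p)[\xi_0]+A_z(\bar q)[\xi_0]\le\frac12\sum_\pm\Big(A_x(\bar p\pm r\eta)[\xi_0]+A_z(\bar q\pm r\eta)[\xi_0]\Big).
\]
Since $r$ can be arbitrarily small,
\[
\Cr_{x,\bar p}(\xi_0,\eta)+\Cr_{z,\bar q}(\xi_0,\eta)\ge0.
\]
Finally, let $s\to0$ to get $\Cr_{x,\bar p}(\xi_0,\eta)\ge0$. \qed

\begin{example}\label{logex}\rm
Let $X=Y$ be the closed disc of radius $1/2$ in $\R^2$, and let $c(x,y)=\log(1+\langle x,y\rangle)$. The map $D_1c(x,y)=y/(1+\langle x,y\rangle)$ is projective in $y$, and $c$ is of type (II). Here $A_x(p)[\xi]=-\langle p,\xi\rangle^2$, so $\Cr(\xi,\eta)=-2\langle\eta,\xi\rangle^2$ and MTW holds.

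Let $x_1,x_2,x_3$ have norm $1/4$ and sum zero. Let $J$ be the quarter turn, and put $y_i=Jx_i-\delta x_i$. For $\delta=0$, we have $c(x_i,y_i)=0$ and
\[
c(x_i,y_j)+c(x_j,y_i)=\log(1-\langle x_i,Jx_j\rangle^2)<0\qquad(i\ne j).
\]
So the three pairs remain $c$-monotone for small $\delta>0$, while now $c(x_i,y_i)<0$. Adding a point $(0,y)$ would require $c(x_i,y)\le c(x_i,y_i)<0$, and hence $\langle x_i,y\rangle<0$, for all $i$. This is impossible. A maximal extension is therefore empty at $0$, and (a) does not imply (c).
\end{example}

\section{$c$-monotone maps are single-valued outside hypersurfaces}

The following proof adapts the countable decomposition used by Zaj\'i\v cek \cite{Z} in the linear case.

\medskip
\noindent\textbf{Proof of Theorem \ref{single}.} Using a countable atlas, we may assume that $X$ is open in $\R^n$. For $x\in\Sigma_k$, choose $y_0,\dots,y_k\in Tx$ and affinely independent $p_0,\dots,p_k$, with $p_j$ a subgradient of $c(\cdot,y_j)$ at $x$.

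Take a small rational $\e>0$ and rational vectors $a_j$ with $|a_j-p_j|<\e$. If $\e$ is small enough, the space $V$ spanned by the $a_j-a_0$ has dimension $k$, and the orthogonal projection $\pi_V$ satisfies
\begin{equation}\label{proj}
8\e|\pi_Vh|\le\max_j|\langle a_j-a_0,h\rangle|\quad\text{for all }h\in\R^n.
\end{equation}
Then choose a rational $\delta>0$ such that
\begin{equation}\label{sub}
c(x+h,y_j)-c(x,y_j)\ge\langle a_j,h\rangle-2\e|h|\quad\text{for }|h|<\delta\text{ and }0\le j\le k.
\end{equation}
Split $\Sigma_k$ into countably many pieces, on each of which $(\e,a_0,\dots,a_k,\delta)$ is constant and the diameter is less than $\delta$.

Let $x$ and $x'=x+h$ lie in the same piece, with chosen points $y_i$ and $y_j'$. Monotonicity and (\ref{sub}) give, for all $i,j$,
\[
0\ge[c(x',y_i)-c(x,y_i)]+[c(x,y_j')-c(x',y_j')]\ge\langle a_i-a_j,h\rangle-4\e|h|.
\]
By (\ref{proj}), $|\pi_Vh|\le|h|/2$, and so $|\pi_Vh|\le|h-\pi_Vh|$. The piece therefore lies on the graph of a Lipschitz map from $V^\perp$ to $V$.

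In the two special cases of the statement, distinct elements of $Tx$ give distinct subgradients; for type (I) this follows from (\ref{lower}). Hence the set where $T$ is multivalued lies in $\Sigma_1$. \qed

The dimension $n-k$ is optimal, as is shown by the subdifferential of $|x_1|+\dots+|x_k|$ on $\R^n$.

\section{Symmetric mass transport of a Borel map}

We use the following duality theorem (Kellerer \cite{Ke}; see also \cite[Theorem 2]{BS}). If $\kappa$ is a bounded Borel function on $X\times X$, there are $\mu$-integrable Borel functions $\varphi,\psi:X\to\R\cup\{+\infty\}$ such that $\varphi(x)+\psi(z)\ge\kappa(x,z)$ everywhere and
\[
\int(\varphi+\psi)\,d\mu=\sup_\pi\int\kappa\,d\pi,
\]
where $\pi$ ranges over the plans with both marginals equal to $\mu$.

\medskip
\noindent\textbf{Proof of Theorem \ref{transport}.} 1) Let $m$ be the supremum in the statement, and put $\kappa(x,z)=c(x,Tz)+c(z,Tx)$. Every selfdual $L$ is bounded and satisfies
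\begin{equation}\label{wd}
L(x,Tx)+L(z,Tz)\ge\kappa(x,z).
\end{equation}
Integration gives $\int L(x,Tx)\,d\mu\ge m$ whenever the integrand is measurable.

Since $\kappa$ is symmetric, the supremum of $\int\kappa\,d\pi$ over all plans is $2m$. Hence $f=(\varphi+\psi)/2$ satisfies $f(x)+f(z)\ge\kappa(x,z)$ and $\int f\,d\mu=m$. Lemma \ref{zorn} gives a selfdual $L$ with $L(x,Tx)\le f(x)$ for all $x$. By (\ref{wd}), wherever $f(x)$ is finite,
\[
0\le f(x)-L(x,Tx)\le g(x):=\inf_z\{f(x)+f(z)-\kappa(x,z)\}.
\]
The sets $\{g<t\}$ are analytic, so $g$ is $\mu$-measurable. For each $\pi\in\Gamma_{sym}$, we have $\int g\,d\mu\le2m-\int\kappa\,d\pi$, and the right side can be made arbitrarily small. Thus $g=0$ almost everywhere. It follows that $L(x,Tx)=f(x)$ almost everywhere, so this function is $\mu$-measurable and has integral $m$.

2) If $\kappa$ is upper semi-continuous, the supremum is attained because $\Gamma_{sym}$ is weakly compact. If $c$ is upper semi-continuous, let $\tilde\mu$ be the image of $\mu$ under $x\mapsto(x,Tx)$. Since $\tilde\mu$ is carried by the graph of $T$, its symmetric couplings with itself correspond bijectively to the elements of $\Gamma_{sym}$. They form a weakly compact set, on which the integral of the bounded upper semi-continuous function $C$ attains its maximum.

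If $\pi$ and $L$ are optimal, then (\ref{wd}) is an equality $\pi$-a.e. At such a point $(x,z)$, the lower bounds
\[
H_L(x,z)\ge c(z,Tx)-L(x,Tx),\qquad H_L(z,x)\ge c(x,Tz)-L(z,Tz)
\]
add up to zero. By Lemma \ref{basic} both are equalities. The first equality implies $Tx\in\partial_2^cH_L(x,z)$.

3) The example rests on the splitting of mass in optimal transport between curves, observed by Gangbo and McCann \cite{GaM}. Define $\sigma:[0,1]\to[0,1]$ by
\[
\sigma(z)=z\ \text{ on }[0,\tfrac12],\qquad\sigma(z)=1-|2z-\tfrac32|\ \text{ on }[\tfrac12,1].
\]
This map preserves Lebesgue measure and satisfies $\sigma(z)\ge z/2$. Set
\[
Tx=\begin{cases}-x,&x\le0,\\ x-2\sigma(x),&x\ge0,\end{cases}\qquad
f(x)=\begin{cases}2x^2,&x\le0,\\ \sigma(x)^2+2x\sigma(x)-x^2,&x\ge0.\end{cases}
\]
Then $T$ is continuous and piecewise affine, with slopes $-1$, $-3$ and $5$.

Since the marginals are fixed, maximizing $\int xTz\,d\pi$ over $\Gamma_{sym}$ amounts to minimizing $\int D\,d\pi$, where
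\[
D(x,z)=f(x)+f(z)+(x-z)(Tx-Tz).
\]
This function is symmetric, and expanding it gives
\[
D(x,z)=\begin{cases}
(x+z)^2,&x,z\le0,\\
(x+\sigma(z))^2,&x\le0\le z,\\
\sigma(x)^2+\sigma(z)^2+2[x\sigma(z)+z\sigma(x)-xz],&x,z\ge0.
\end{cases}
\]
The bracket is nonnegative because $\sigma(z)\ge z/2$. Thus $D\ge0$, and $D$ vanishes exactly on the curve $\{(-\sigma(z),z);\ 0\le z\le1\}$ and on its transpose.

Exactly one plan in $\Gamma_{sym}$ is carried by this set, namely
\[
\pi_0=(-\sigma,{\rm id})_\#\,\mu|_{[0,1]}+({\rm id},-\sigma)_\#\,\mu|_{[0,1]}.
\]
So $\pi_0$ is the unique optimizer. It divides the mass at each $x\in(-1,-\frac12)$ equally between the two points of $\sigma^{-1}(-x)$, and is therefore not carried by a graph. \qed

Finally, \cite[Theorem 1.1]{GM13} states that every bounded non-degenerate vector field can be written almost everywhere as $Tx=\nabla_1H(Sx,x)$. Here $S$ is a measure preserving involution, and $H$ is Lipschitz, antisymmetric and convex in its first variable. If this held for the map above, then for almost every $x$ and all $z$,
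\[
H(z,x)\ge H(Sx,x)+(z-Sx)Tx.
\]
Both terms in $H$ have integral zero against $\pi_0$, so $\int Sx\,Tx\,d\mu\ge\int z\,Tx\,d\pi_0$. The symmetric plan $({\rm id},S)_\#\mu$ would then be optimal, which we have just excluded.

\end{document}
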